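\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{\indent Theorem}[section]
\newtheorem{lemma}{\indent Lemma}[section]
\newtheorem{proposition}{\indent Proposition}[section]
\newtheorem{remark}{\indent Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\pf}{{\it\bfseries Proof. }}
\newcommand{\eop}{\hfill $\Box$\medskip}

\title{\bf Global bounded solutions in the three-dimensional chemotaxis-Stokes model with linear or arbitrary fast diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the chemotaxis-Stokes system
\begin{align*}
\left\{
\begin{aligned}
&n_t+u\cdot\nabla n=\Delta n^m-\chi\nabla\cdot(n\nabla c),\\
&c_t+u\cdot\nabla c=\Delta c-nc,\\
&u_t+\nabla \pi=\Delta u+n\nabla\varphi,\qquad {\rm div}\,u=0,
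\end{aligned}\right.
\end{align*}
under no-flux and no-slip conditions in a smooth bounded domain $\Omega\subset\R^3$. Global bounded solutions for large data are known to exist when $m>1$. We prove that they also exist for every $0<m\le1$, which completes the range $m>0$. For regular data with positive initial density the solutions are classical. Boundedness persists for any smooth, positive, nonincreasing diffusivity that tends to zero at large densities, however fast. The proof rests on a Liouville theorem for bounded ancient solutions that holds even without cell diffusion.
\end{abstract}

\section{Introduction}

We are concerned with the initial-boundary value problem
\begin{align}
\label{1-1}\left\{
\begin{aligned}
&n_t+u\cdot\nabla n=\Delta n^m-\chi\nabla\cdot(n\nabla c), &&(x,t)\in Q,\\
&c_t+u\cdot\nabla c=\Delta c-nc, &&(x,t)\in Q,\\
&u_t+\nabla \pi=\Delta u+n\nabla\varphi,\quad {\rm div}\,u=0, &&(x,t)\in Q,\\
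&(\nabla n^m-\chi n\nabla c)\cdot\nu=\partial_\nu c=0,\quad u=0, &&x\in\partial\Omega,\ t>0,\\
&(n,c,u)(x,0)=(n_0,c_0,u_0)(x), &&x\in\Omega.
\end{aligned}\right.
\end{align}
Here $\Omega\subset\R^3$ is a smooth bounded domain, not necessarily convex, $Q=\Omega\times(0,\infty)$, and $\chi,m>0$. Bacteria with density $n$ swim up the gradient of the oxygen concentration $c$ and consume the oxygen. Both are carried by a fluid with velocity $u$ and pressure $\pi$, on which the bacteria act through the gravitational potential $\varphi$. The model goes back to Tuval et al.\ \cite{TC}.

For slow diffusion, the admissible range of $m$ has been enlarged step by step. Di Francesco, Lorz and Markowich \cite{DLM} treated $m\in(\frac{7+\sqrt{217}}{12},2]$, and Tao and Winkler \cite{TW} found locally bounded solutions for $m>\frac87$. Winkler obtained bounded solutions in convex domains for $m>\frac76$ \cite{W2} and for $m>\frac98$ \cite{W3}, and asked for the optimal condition on $m$. Jin \cite{J} then reached every $m>1$. In convex domains, Winkler \cite{W4} showed that at large densities the diffusivity need only exceed a constant depending on $\|c_0\|_{L^\infty}$.

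Less is known for $m\le1$. For $m=1$, Shi, Wang and Yang recently proved global regularity for the Cauchy problem in $\R^3$ \cite{SWY1}, and for the fluid-free system in bounded domains of any dimension \cite{SWY2}. In both cases their bounds are on finite time intervals. For $m\ge\frac23$, Zhang and Li \cite{ZL} constructed global weak solutions in convex domains, with no assertion of boundedness. We know of no boundedness result for \eqref{1-1} with general large data and $m\le1$.

The present paper covers all $0<m\le1$. We magnify a solution at the length $M^{-1/2}$, where $M$ is a large upper bound for $n$. In the limit the fluid and the boundary disappear, and when $m<1$ the cell diffusion disappears too. We show that every bounded ancient solution of the limit system has $\nabla c\equiv0$. This yields $|\nabla c|^2\le o(M)\,c$, so that consumption dominates aggregation where the cells are densest.

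The main difficulty is that, without cell diffusion, a small and very dense cluster might protect itself from dispersal by depleting the oxygen inside it. The arguments of \cite{SWY1,SWY2} use the dissipation $|\nabla n|^2/n$, which is then absent. Our main new estimate, Lemma \ref{lem3-1}, shows that in three dimensions such clusters cannot persist. It uses a concave function of $ne^c$, truncated at a level that varies in space and time.

Several other ingredients are borrowed. The reduction to a Liouville theorem follows Gidas and Spruck \cite{GS}. The convergence of parabolic rescalings of $c$ to a constant is a key observation of \cite{SWY1}, made there at small scales. The entropy comes from \cite{DuLM,W1}. We localize it with a small reference density as in \cite{SWY2}, and add a product term in the spirit of \cite{W4}. The functional $\int|\nabla c|^4/c^3$ is taken from \cite{W5}. The selection of a good sphere in Lemma \ref{lem3-5} is modelled on T.~Tao's localization of enstrophy \cite{T}.

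\medskip
Assumptions:
\begin{align*}
\left\{
\begin{aligned}
&n_0\in L^\infty(\Omega),\quad c_0\in W^{1,\infty}(\Omega),\quad n_0,c_0\ge0,\\
&u_0\in W^{2,4}(\Omega)\cap W^{1,4}_0(\Omega),\quad {\rm div}\,u_0=0,\quad \varphi\in W^{1,\infty}(\Omega).
\end{aligned}\right.\tag{H}
\end{align*}
By a weak solution we mean that $n,c\ge0$, that $(u,\pi)$ is the strong $L^2$ solution of the Stokes problem with force $n\nabla\varphi$, and that for all $\psi\in C_c^\infty(\overline\Omega\times[0,\infty))$,
\begin{align*}
&\iint_Q\big(n\psi_t+(nu+\chi n\nabla c-\nabla n^m)\cdot\nabla\psi\big)+\int_\Omega n_0\psi(\cdot,0)=0,\\
&\iint_Q\big(c\psi_t+(cu-\nabla c)\cdot\nabla\psi-nc\psi\big)+\int_\Omega c_0\psi(\cdot,0)=0.
\end{align*}

Our results are as follows.

\begin{theorem}\label{thm-1}
Let {\rm(H)} hold and let $0<m\le1$. Then \eqref{1-1} has a global weak solution such that
\begin{equation}\label{1-2}
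\sup_{t>0}\Big(\|n(\cdot,t)\|_{L^\infty}+\|c(\cdot,t)\|_{W^{1,\infty}}+\|u(\cdot,t)\|_{W^{1,\infty}}
+\int_t^{t+1}\!\!\int_\Omega|\nabla n^m|^2\Big)\le C,
\end{equation}
where $C$ depends only on $\Omega$, $\chi$, $m$ and the norms of the data in {\rm(H)}.
\end{theorem}

Together with \cite{J}, this gives global bounded solutions for large regular data for every $m>0$. Under mild further assumptions our solutions are classical.

\begin{theorem}\label{thm-2}
Let {\rm(H)} hold with $n_0\in W^{1,\infty}(\Omega)$ and $\varphi\in W^{2,\infty}(\Omega)$. Suppose that either $m=1$, or $0<m<1$ and $\min_{\overline\Omega}n_0>0$. Then \eqref{1-1} has a global classical solution satisfying \eqref{1-2}.
\end{theorem}

In fact no decay rate of the diffusivity is critical.

\begin{theorem}\label{thm-3}
Let {\rm(H)} hold with $n_0\in W^{1,\infty}(\Omega)$ and $\varphi\in W^{2,\infty}(\Omega)$. Let $D\in C^3([0,\infty))$ be positive and nonincreasing, with $D(s)\to0$ as $s\to\infty$. Then \eqref{1-1}, with $\nabla n^m$ replaced by $D(n)\nabla n$, has a global classical solution for which $n$, $c$, $\nabla c$, $u$ and $\nabla u$ are bounded in $Q$.
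\end{theorem}

\begin{remark}
Theorem \ref{thm-3} contrasts with the radial parabolic-elliptic problem with prescribed oxygen concentration on the boundary. There, for $D(s)=(s+1)^{-\alpha}$, the value $\alpha=1$ separates boundedness from possible blow-up \cite{W6}. Our proof uses that $\chi$ is a positive scalar and that the dimension is less than four. It proceeds by compactness, so the constant in \eqref{1-2} is not explicit.
\end{remark}

\section{Preliminaries}

{\bf Notations:} $z=(x,t)$, $Q_r(z)=B_r(x)\times(t-r^2,t)$, $B_r=B_r(0)$ and $Q_r=Q_r(0,0)$. The mean value of $f$ over $E$ is $(f)_E$. Linear parabolic theory ($W^{2,1}_p$ and Schauder estimates, comparison, Harnack's inequality) is used as in \cite{L}.

\medskip
The point of the first lemma is that its exponent exceeds $\frac12$.

\begin{lemma}\label{lem2-1}
There are absolute constants $\gamma\in(\frac12,1)$ and $C$ with the following property. Let $c\in\bigcap_{p<\infty}W^{2,1}_p(Q_8)$ satisfy $0\le c\le K$ and
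$$
c_t=g^{il}(x)\partial_i\partial_lc+b\cdot\nabla c-Vc,
$$
where $\frac12 I\le(g^{il})\le2I$, $|\nabla g^{il}|\le1$, $|b|\le1$ and $0\le V\le1$. Then $|\nabla c(0,0)|\le CK^{1-\gamma}c(0,0)^\gamma$.
\end{lemma}

\pf We may take $K=1$. Put $\epsilon=c(0,0)$. Since $|\nabla c(0,0)|\le C$, and $\nabla c(0,0)=0$ if $\epsilon=0$, we may assume that $\epsilon$ is small and positive.

Let $0<\tau\le\frac16$. A chain of $O(1/\tau)$ Harnack inequalities gives $c(x,-\tau)\le e^{C_1/\tau}\epsilon$ for $x\in[-2,2]^3$. With $\lambda=1/(6\tau)\ge1$, comparison in $[-2,2]^3\times[-\tau,0]$ yields
$$
c\le e^{C_1/\tau}\epsilon+\sum_{i,\pm}\exp\big(\lambda(\pm x_i-2)+3\lambda^2(t+\tau)\big).
$$
Hence $c\le e^{C_1/\tau}\epsilon+6e^{-1/(12\tau)}$ in $Q_{\sqrt\tau}$. We choose $1/\tau=\ln(1/\epsilon)/(2C_1)$ and obtain $c\le7\epsilon^{\gamma_0}$ in $Q_{\sqrt\tau}$, with an absolute $\gamma_0\in(0,\frac12]$.

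Let $\alpha=1-\gamma_0/2$. By the interior $W^{2,1}_p$ estimate, the $C^\alpha$ seminorm of $\nabla c(\cdot,0)$ on $B_{\sqrt\tau/2}$ is at most $C\tau^{-1}\epsilon^{\gamma_0}$. As $c\ge0$, Taylor's formula gives
$$
|\nabla c(0,0)|\le\epsilon/\rho+C\tau^{-1}\epsilon^{\gamma_0}\rho^\alpha\qquad\text{for }0<\rho<\sqrt\tau/2.
$$
For $\rho=\epsilon^{(1-\gamma_0)/2}$ the right side is at most $C\epsilon^{1/2+\gamma_0/4}\ln(1/\epsilon)$. So $\gamma=\frac12+\frac{\gamma_0}8$ will do. \eop

Next we record local forms of identities known from \cite{W1,W5}.

\begin{lemma}\label{lem2-2}
Let $0<c\in\bigcap_{p<\infty}W^{2,1}_{p,loc}$ solve $c_t=\Delta c-Vc$ with $V\in L^\infty_{loc}$, and put $q=\nabla\ln c$. Then, in the sense of distributions,
\begin{align}
\label{2-1}
(\partial_t-\Delta)\frac{c|q|^2}2&=-c|\nabla q|^2-\frac12Vc|q|^2+V\Delta c-\nabla\cdot(V\nabla c),\\
\label{2-2}
(\partial_t-\Delta)\frac{c|q|^4}4&\le-c|q|^2|\nabla q|^2-\frac14Vc|q|^4+V\nabla\cdot(c|q|^2q)-\nabla\cdot(Vc|q|^2q).
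\end{align}
Moreover, for $i\in\{2,4\}$, $\zeta\in C_c^1$ and almost every time,
\begin{equation}\label{2-3}
\int c|q|^{i+2}\zeta^2\le C\int c|q|^{i-2}|\nabla q|^2\zeta^2+C\int c|q|^i|\nabla\zeta|^2.
\end{equation}
\end{lemma}

\pf For smooth $c$ we have $q_t=\Delta q+2(q\cdot\nabla)q-\nabla V$, and therefore
$$
(\partial_t-\Delta)(cF(q))=-c\sum_lF''(q)[\partial_lq,\partial_lq]-cF'(q)\cdot\nabla V-VcF(q).
$$
Take $F=|q|^2/2$ and $F=|q|^4/4$. In general, mollify $\ln c$ and define the potential by the equation; it converges to $V$ in every $L^p_{loc}$. For \eqref{2-3}, write the left side as $-\int c\,\nabla\cdot(|q|^iq\zeta^2)$ and apply Young's inequality. \eop

The last lemma is needed only for $m=1$.

\begin{lemma}\label{lem2-3}
Let $T\le1\le\Lambda$. Let $\tilde u\in C^{2,1}(\overline\Omega\times[0,T])$ be divergence free, vanish on $\partial\Omega$, and satisfy $|\tilde u|\le\Lambda$. Let $h$ solve $h_s=\Delta h+\tilde u\cdot\nabla h$, $\partial_\nu h=0$, with a smooth positive initial value of integral one. Then for $0<s\le T$,
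$$
\|h(s)\|_{L^\infty}\le Cs^{-3/2},\qquad
\int_\Omega\frac{|\nabla h(s)|^2}{h(s)}+\int_s^T\!\!\int_\Omega\frac{|\nabla h|^4}{h^3}\le C\Big(\frac1s+\Lambda^4T\Big),
$$
where $C$ depends only on $\Omega$.
\end{lemma}

\pf The first bound is Nash's estimate \cite{N}. The drift drops out of the $L^1$ and $L^2$ identities for the equation and its adjoint, so it does not affect the constant.

Put $q=\nabla\ln h$, $I=\int_\Omega h|q|^2$ and $J=\int_\Omega h|q|^4$. Since $\int_\Omega h=1$, we have $J\ge I^2$. Since $q\cdot\nu=0$, the proof of \eqref{2-3} gives $J\le C\int_\Omega h|\nabla q|^2$, and $\partial_\nu|q|^2\le C|q|^2$ on $\partial\Omega$ by \cite[Lemma 4.2]{MS}. Integrate \eqref{2-1} with $V=-\tilde u\cdot q$, and apply the trace embedding $W^{1,1}(\Omega)\subset L^1(\partial\Omega)$ to $h|q|^2$. This gives
$$
\frac12I'+\int_\Omega h|\nabla q|^2\le C\Lambda\int_\Omega h\big(|q|^2+|q|^3+|q||\nabla q|\big).
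$$
By Young's inequality, $I'+C^{-1}J\le C\Lambda^4$. Hence $I(s)\le C(s^{-1}+\Lambda^2)\le C(s^{-1}+\Lambda^4T)$, and integration over $(s,T)$ bounds $\int_s^TJ$. \eop

\section{A Liouville Theorem for the Limit Problem}

Fix $\sigma\in\{0,1\}$ and consider
\begin{equation}\label{3-1}
n_t=\sigma\Delta n-\nabla\cdot(n\nabla c),\qquad c_t=\Delta c-nc\qquad\text{in }\R^3\times(-\infty,0).
\end{equation}

\begin{proposition}\label{prop3-1}
If $n,c$ are bounded and nonnegative and solve \eqref{3-1} in the sense of distributions, then $\nabla c\equiv0$.
\end{proposition}

We first discuss the regularity of such solutions. The function $c$ is uniformly continuous and lies in $W^{2,1}_p$ on bounded sets, for all $p<\infty$. In particular $\nabla c$ is continuous up to $t=0$. By the strong maximum principle and the uniqueness of bounded solutions of linear equations, either $c\equiv0$ or $c>0$. In the latter case $|\nabla c|^2/c$ is bounded, by Lemma \ref{lem2-1} and scaling. If $\sigma=1$, the solution is smooth, and either $n>0$ or $n\equiv0$. If $n\equiv0$, then $c$ is a bounded ancient caloric function, hence constant.

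If $\sigma=0$, we use the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL}: the spatial mollifications $n^\epsilon$ satisfy $n^\epsilon_t+\nabla\cdot(n^\epsilon\nabla c)\to0$ in $L^p_{loc}$. Consequently $n\in C((-\infty,0];L^p_{loc})$. Moreover, if $\Phi$ is a $C^1$ function of $n$, $c$ and a Lipschitz function $k(x,t)$, then $\Phi_t+\nabla\cdot(\Phi\nabla c)$ may be computed by the chain rule. The derivative $\Phi_n$ enters the result only through $n\Phi_n$. By approximation, the same therefore holds for the functions used below, which behave like $n^{2/3}$ or $n\ln n$ at $n=0$.

For $a>0$, let $\mathcal S_a$ be the set of bounded nonnegative solutions of \eqref{3-1} with $0<c\le a$, and with $n>0$ if $\sigma=1$. It is invariant under the scaling
$$
n_R(x,t)=R^2n(Rx,R^2t),\qquad c_R(x,t)=c(Rx,R^2t).
$$
In this section, constants $C$ depend only on $a$, and never on $\sup n$.

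The key lemma says that if $c$ is close to $a$ in mean, then at most times it is bounded below everywhere in a given ball.

\begin{lemma}\label{lem3-1}
Let $(n_j,c_j)\in\mathcal S_a$ and $c_j\to a$ in $L^1_{loc}(\R^3\times(-\infty,0))$. Let $B$ be a ball and $I\subset(-\infty,0)$ a compact interval. Then there are sets $E_j\subset I$ with $|I\setminus E_j|\to0$ such that
$$
c_j\ge\frac a2\ \text{ on }B\times E_j,\qquad\sup_{t\in E_j}\int_B\big(n_j^{5/3}+|\nabla c_j|^2\big)\to0.
$$
\end{lemma}

\pf We drop the index $j$ and put $v=a-c$, $\mu=nc$, so that $v_t-\Delta v=\mu$. Choose an open cylinder $\mathcal O\Subset\R^3\times(-\infty,0)$ and $\zeta\in C_c^\infty(\mathcal O)$, $0\le\zeta\le1$, with $\zeta=1$ on a neighbourhood $B'\times I'$ of $\overline B\times I$. Put $\psi=\zeta^{10}$ and $S={\rm supp}\,\zeta$.

We will fix a small $\eta\le\frac18$ and then a large $L$, both depending only on $a$, and we set $\delta=L^{-6}$. The symbol $o(1)$ refers to $j\to\infty$ with $\zeta,\eta,L$ fixed, and $j$ is always taken large.

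\medskip
{\it Step 1. The truncation level.} For $z\in\mathcal O$ let
$$
\ell(z)=\sup\{\rho\in(0,1]:\ (v)_{Q_\rho(z)}\ge\delta\},\qquad\sup\emptyset=0.
$$
Then $\sup_{\mathcal O}\ell=o(1)$. Take $r_0\in(0,1/j)$ so small that $n\le r_0^{-2}$ and that $v$ oscillates by at most $\delta$ on each $\overline{Q_{r_0}(z)}$. Define
$$
r(z)=\max\Big\{r_0,\ \sup_{z'\in\mathcal O,\ \ell(z')>r_0}\Big(\ell(z')-\eta|x-x'|-\frac{\eta^2|t-t'|}{\ell(z')}\Big)\Big\},\qquad k=r^{-2}.
$$
Then $\sup r=o(1)$, $|\nabla r|\le\eta$ and $|(r^2)_t|\le2\eta^2$. Hence
\begin{equation}\label{3-2}
k\ge1,\qquad|\nabla k|\le2\eta k^{3/2},\qquad|k_t|\le2\eta^2k^2.
\end{equation}
Since also $r\ge\ell$, we have for $z\in\mathcal O$
\begin{equation}\label{3-3}
(v)_{Q_{r(z)}(z)}\le\delta,\qquad\tfrac12k(z)\le k\le2k(z)\ \text{ in }Q_{r(z)}(z).
\end{equation}
Now set
$$
N=ne^{-v},\qquad y=\frac N{N+k},\qquad b=ky,\qquad\Gamma=b^{2/3}.
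$$
Regarding $\Gamma$ as a function of $(N,k)$, let $P=\Gamma-N\Gamma_N=\big(1-\frac23(1-y)\big)\Gamma$. As $k^{-2/3}P\ge y^2$ and $N(1-y)=b$, we have
\begin{equation}\label{3-4}
b\le\min\{n,k\},\qquad\tfrac13\Gamma\le P\le\Gamma\le k^{2/3},\qquad0\le(1-k^{-2/3}P)\mu\le Cb.
\end{equation}

{\it Step 2. A splitting of $v$.} Let $w$ solve
\begin{equation}\label{3-5}
w_t-\Delta w+Lkw=k^{-2/3}P\mu\quad\text{in }\mathcal O,
\end{equation}
with $w=0$ on the parabolic boundary, and put $g=v-w$. Then $w\ge0$ and
\begin{equation}\label{3-6}
g_t-\Delta g=(1-k^{-2/3}P)\mu+Lkw\ge0,
\end{equation}
so $g\ge0$. Each $f\in\{v,g\}$ is thus a supersolution of the heat equation with $0\le f\le a$ and $f\to0$ in $L^1(\mathcal O)$. Testing with a cutoff shows that $f_t-\Delta f\to0$ in $L^1_{loc}(\mathcal O)$. The identity $2|\nabla f|^2=2f(f_t-\Delta f)-(\partial_t-\Delta)f^2$ then gives
\begin{equation}\label{3-7}
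\iint_S\big(v+\mu+kw+|\nabla v|^2+|\nabla g|^2\big)=o(1).
\end{equation}

We claim that
\begin{equation}\label{3-8}
g\le C/L\quad\text{on }S.
\end{equation}
Let $z_0\in S$ and $\rho=r(z_0)$. By \eqref{3-3}, \eqref{3-4} and \eqref{3-6},
$$
g_t-\Delta g+Lkg\le C\rho^{-2}+2L\rho^{-2}v\quad\text{in }Q_\rho(z_0)\subset\mathcal O.
$$
Let $h$ be the heat potential of $2L\rho^{-2}v1_{Q_\rho(z_0)}$. By comparison,
$$
g\le h+a\rho^{-2}\big(|x-x_0|^2+t_0-t\big)+C/L\quad\text{in }Q_\rho(z_0).
$$
The heat kernel is locally in $L^{3/2}$ in space-time, so H\"older's inequality and \eqref{3-3} give $h(z_0)\le CL\delta^{1/3}=C/L$. This proves \eqref{3-8}.

For large $L$ it follows that $c+w=a-g\ge a/2$ on $S$. By \eqref{3-4} and Young's inequality,
\begin{equation}\label{3-9}
b\le C(\mu+kw),\qquad b^{5/3}\le C\big(P\mu+(kw)^{5/3}\big)\qquad\text{on }S.
\end{equation}
In particular $\iint_S\Gamma=o(1)$. Our aim is to show that
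$$
\mathcal G:=\iint e^wP\mu\,\psi=o(1).
$$

{\it Step 3. Estimates of $w$ and $g$.} Put $\omega=k^{2/3}\psi$. By \eqref{3-2},
$$
|\omega_t|+|\nabla\omega|^2/\omega\le Ck\omega+C_\zeta k1_S.
$$
Test \eqref{3-5} with $w^{2/3}\omega$, and absorb the mixed gradient term into the diffusion term. With \eqref{3-7} we get
$$
L\iint(kw)^{5/3}\psi\le C\mathcal G+C\iint w^{5/3}\Big(|\omega_t|+\frac{|\nabla\omega|^2}\omega\Big)
\le C\mathcal G+C\iint(kw)^{5/3}\psi+o(1).
$$
For large $L$, this and \eqref{3-9} imply
\begin{equation}\label{3-10}
L\iint(kw)^{5/3}\psi+\iint b^{5/3}\psi\le C\mathcal G+o(1).
\end{equation}
Next test \eqref{3-5} with $(e^w-1)\omega$. Since $w\le e^w-1\le(1-e^{-a})e^w$, we obtain
$$
(1-\eta)\iint e^w|\nabla w|^2\omega+L\iint kw^2\omega\le(1-e^{-a})\mathcal G+\frac C\eta\iint kw^2\omega+o(1).
$$
Thus, for $L\ge C/\eta$,
\begin{equation}\label{3-11}
(1-\eta)\iint e^wk^{2/3}|\nabla w|^2\psi\le(1-e^{-a})\mathcal G+o(1).
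\end{equation}
The factor $1-e^{-a}<1$ is what will close the estimate for arbitrarily large $a$.

Apply the $L^{5/3}$ estimate for the heat operator to $\zeta^6g$. The terms containing derivatives of $\zeta$ are $o(1)$ by \eqref{3-7}. So \eqref{3-4}, \eqref{3-6} and \eqref{3-10} give
\begin{equation}\label{3-12}
\iint|\nabla^2(\zeta^6g)|^{5/3}+\iint|\nabla^2g|^{5/3}\psi\le CL^{2/3}\mathcal G+o(1).
\end{equation}
From $\int|\nabla g|^{10/3}\psi=-\int g\,\nabla\cdot(|\nabla g|^{4/3}\nabla g\,\psi)$, Young's inequality and \eqref{3-8},
$$
\iint|\nabla g|^{10/3}\psi\le C\iint g^{5/3}|\nabla^2g|^{5/3}\psi+o(1)\le CL^{-1}\mathcal G+o(1).
$$
By H\"older's inequality and \eqref{3-10} we conclude that
\begin{equation}\label{3-13}
\iint\Gamma|\nabla g|^2\psi\le CL^{-3/5}\mathcal G+o(1).
\end{equation}

{\it Step 4. The equation for $n$.} Let $\Phi=e^v\Gamma$. As a function of $(n,v,k)$ it satisfies $\Phi_n=\Gamma_N$, $\Phi_v=e^vP$ and $n\Phi_n+\Phi_v=\Phi$. Hence
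\begin{equation}\label{3-14}
\Phi_t-\nabla\cdot(\Phi\nabla v)=e^vP\big(\mu-|\nabla v|^2\big)+e^v\Gamma_k\big(k_t-\nabla k\cdot\nabla v\big)+\sigma\Gamma_N\Delta n.
\end{equation}
We test this with $\psi$. The left side contributes at most $\eta\iint e^v\Gamma|\nabla v|^2\psi+o(1)$, because $\iint_S\Gamma=o(1)$. Since $\Gamma_k=\frac23\Gamma y/k$ and $y\sqrt k\le\sqrt b$, \eqref{3-2} gives
$$
|\Gamma_k(k_t-\nabla k\cdot\nabla v)|\le C\eta\big(b^{5/3}+\Gamma|\nabla v|^2\big).
$$

If $\sigma=1$, put $\xi=\nabla\ln n$, so that $\nabla\ln N=\xi-\nabla v$. From $\Gamma_N=\frac23(1-y)\Gamma/N$ we compute
$$
\nabla\ln\Gamma_N=-\alpha(\xi-\nabla v)+\tfrac53y\nabla\ln k,\qquad\alpha=1+y-\tfrac23(1-y)\in[\tfrac13,2].
$$
Now $(\xi-\nabla v)\cdot\xi\ge\frac12(|\xi|^2-|\nabla v|^2)$ and $n\Gamma_N=e^v(\Gamma-P)$. Therefore
\begin{align*}
-\nabla(\Gamma_N\psi)\cdot\nabla n
&\ge e^v(\Gamma-P)\Big[\Big(\tfrac16|\xi|^2-|\nabla v|^2-4\eta\sqrt b\,|\xi|\Big)\psi-|\xi||\nabla\psi|\Big]\\
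&\ge-e^v(\Gamma-P)|\nabla v|^2\psi-C\eta^2b^{5/3}\psi-C_\zeta\Gamma1_S.
\end{align*}

For both values of $\sigma$ we arrive at
$$
\mathcal G\le\iint e^vP\mu\,\psi\le(1+C\eta)\iint e^v\Gamma|\nabla v|^2\psi+C\eta\iint b^{5/3}\psi+o(1).
$$
By \eqref{3-4} and \eqref{3-8}, on $S$ we have
$$
e^v\Gamma|\nabla v|^2\le(1+\eta)e^{C/L}e^wk^{2/3}|\nabla w|^2+C\eta^{-1}\Gamma|\nabla g|^2.
$$
Inserting \eqref{3-10}, \eqref{3-11} and \eqref{3-13}, we find
$$
\mathcal G\le\big(1-e^{-a}+C\eta+C\eta^{-1}L^{-3/5}\big)\mathcal G+o(1).
$$
We fix $\eta$ and then $L$ so that the bracket is less than one and $\delta\le a/4$. Since $\mathcal G$ is finite for each $j$, it follows that $\mathcal G=o(1)$.

\medskip
{\it Step 5. The exceptional times.} This step uses the dimension. Put
$$
F(t)=1_{I'}(t)\Big(\|g(t)\|_{L^\infty(B')}^{5/3}+\int_{B'}(kw)^{5/3}\Big).
$$
By \eqref{3-10}, \eqref{3-12} and the embedding $W^{2,5/3}(\R^3)\subset L^\infty$, we have $\|F\|_{L^1}=o(1)$.

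Suppose that $r(z)>r_0$ at some $z\in B\times I$. By the definition of $r$, there is $z_1\in\mathcal O$ with
$$
\ell(z_1)>r_0,\qquad|x-x_1|\le\ell(z_1)/\eta,\qquad|t-t_1|\le\ell(z_1)^2/\eta^2.
$$
If $r(z_1)>2\ell(z_1)$, there is likewise a point $z_2$, related to $z_1$ in the same way, with $\ell(z_2)>2\ell(z_1)$. As $\ell$ is bounded, this process stops at a point $z'$. Writing $\rho=\ell(z')$, we have
$$
r(z')\le2\rho,\qquad|x-x'|\le2\rho/\eta,\qquad|t-t'|\le2\rho^2/\eta^2.
$$
Then $Q_\rho(z')\subset B'\times I'$. On this cylinder $k\ge1/(8\rho^2)$, and the mean of $w+g$ is at least $\delta$.

If the mean of $g$ is at least $\delta/2$, then $\int_{t'-\rho^2}^{t'}F\ge(\delta/2)^{5/3}\rho^2$. Otherwise the mean of $w$ is at least $\delta/2$, and
$$
\int_{t'-\rho^2}^{t'}F\ge C^{-1}\delta^{5/3}\rho^{5-10/3}\ge C^{-1}\delta^{5/3}\rho^2.
$$
In both cases the Hardy--Littlewood maximal function of $F$ at $t$ is at least $C^{-1}\delta^{5/3}\eta^2$. The set of such $t$ has measure $o(1)$.

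For all other $t\in I$ we have $r=r_0$ on $B\times\{t\}$. There $v\le2\delta\le a/2$, by \eqref{3-3} and the choice of $r_0$. Also $N\le k$ there, so $n\le Cb$. The lemma now follows from \eqref{3-7}, \eqref{3-10} and Chebyshev's inequality. \eop

It remains to carry this information from the good times up to $t=0$. We write
$$
q=\nabla\ln c,\qquad Y=\sigma\frac{|\nabla n|^2}n+cn^2+c|q|^4,\qquad U=n^2+c|q|^4,
$$
where the first term of $Y$ is omitted if $\sigma=0$. Note that $nc|q|^2\le Y$.

\begin{lemma}\label{lem3-2}
There is $\kappa=\kappa(a)>0$ with the following property. Let $(n,c)\in\mathcal S_a$, $0<\lambda\le1$, $\phi=(1+|x|^2)^{-4}$ and
$$
\mathcal E_\lambda=n\ln\frac n\lambda-n+\lambda+\frac12c|q|^2+\kappa nc.
$$
Then for $-2\le t_0\le t\le0$,
$$
\int\mathcal E_\lambda(t)\phi+\int_{t_0}^t\!\int Y\phi\le C\int\mathcal E_\lambda(t_0)\phi+C(t-t_0)\ln^4\frac e\lambda.
$$
\end{lemma}

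\pf With $h=n\ln(n/\lambda)-n+\lambda\ge0$, we have
\begin{align*}
h_t&=\sigma\Delta h-\sigma\frac{|\nabla n|^2}n-\nabla\cdot(h\nabla c)-(n-\lambda)\Delta c,\\
(nc)_t&=\sigma\Delta(nc)-\nabla\cdot\big((c+2\sigma)n\nabla c\big)+n|\nabla c|^2+(1+\sigma)n\Delta c-cn^2.
\end{align*}
Since $\Delta c=c(\nabla\cdot q+|q|^2)$, the last three terms of the second identity add up to at most $(a+2)nc|q|^2+6c|\nabla q|^2-\frac12cn^2$. We add the first identity, \eqref{2-1} with $V=n$, and a small multiple $\kappa$ of the second. This gives
$$
\partial_t\mathcal E_\lambda+C^{-1}\Big(\sigma\frac{|\nabla n|^2}n+c|\nabla q|^2+nc|q|^2+cn^2\Big)\le\Delta\tilde{\mathcal E}-\nabla\cdot J,
$$
where $0\le\tilde{\mathcal E}\le\mathcal E_\lambda$ and $|J|\le Cnc|q|(1+|\ln(n/\lambda)|)$. For any $\epsilon>0$,
$$
|J|\le\epsilon\,nc|q|^2+\epsilon\,cn^2+C_\epsilon\ln^4(e/\lambda).
$$
The functions $\mathcal E_\lambda$ and $J$ are bounded, so we may test with $\phi$. We use $|\nabla\phi|+|\Delta\phi|\le C\phi$, and \eqref{2-3} with $i=2$ and $\zeta$ approximating $\sqrt\phi$. We obtain
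$$
\frac d{dt}\int\mathcal E_\lambda\phi+C^{-1}\int Y\phi\le C\int\mathcal E_\lambda\phi+C\ln^4\frac e\lambda,
$$
and Gronwall's lemma finishes the proof. \eop

Below, a subscript $R$ means that a quantity is formed from $(n_R,c_R)$.

\begin{lemma}\label{lem3-3}
Let $(n,c)\in\mathcal S_a$ with $\sup c=a$. Then $c_R\to a$ in $L^1_{loc}(\R^3\times(-\infty,0))$ as $R\to\infty$, and
$$
\liminf_{R\to\infty}\iint_{Q_1}(Y_R+n_R)=0.
$$
\end{lemma}

\pf Let $G$ be the heat kernel. As $a-c$ is a bounded nonnegative supersolution of the heat equation, for any $z_0$ and $t<t_0/R^2$ we have
$$
\int G\Big(\frac{x_0}R-x,\frac{t_0}{R^2}-t\Big)(a-c_R)(x,t)\,dx\le a-c(z_0).
$$
Hence $\limsup_{R\to\infty}\iint_E(a-c_R)\le C_E(a-c(z_0))$ for each compact $E\subset\R^3\times(-\infty,0)$. The right side can be made arbitrarily small, which proves the first claim.

Put $\Theta=n\ln(e+n)+c|q|^2$ and $H(R)=1+\sup_{-1\le t\le0}\int_{B_1}\Theta_R$. Then
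$$
\Theta\le C(1+\mathcal E_1),\qquad n\le\mathcal E_\lambda+2\lambda,\qquad\mathcal E_\lambda\le\lambda+C_\lambda\Theta.
$$
Since $H(R)=O(R^2\ln R)$, the function $R^{-4}H(R)$ attains its maximum over $\{2^j,2^{j+1},\dots\}$ at some $R_j$. For dyadic $\Lambda\ge2$ and $-2\le t\le0$, scaling gives
$$
\int_{B_\Lambda}\Theta_{R_j}(t)\le\Lambda H(\Lambda R_j)\le\Lambda^5H(R_j),
\quad\text{whence}\quad\int_{|x|\ge\Lambda}\Theta_{R_j}(t)\phi\le C\Lambda^{-3}H(R_j).
$$
Given $\lambda\in(0,1]$ and $\Lambda$, Lemma \ref{lem3-1} provides times $t_j\in[-2\lambda,-\lambda]$ with $\int_{B_\Lambda}\Theta_{R_j}(t_j)\to0$. Lemma \ref{lem3-2}, started at $t_j$, yields
\begin{equation}\label{3-15}
\sup_{-\lambda\le t\le0}\int_{B_1}(\mathcal E_\lambda)_{R_j}+\int_{-\lambda}^0\!\int_{B_1}Y_{R_j}
\le C\lambda\ln^4\frac e\lambda+C_\lambda\Lambda^{-3}H(R_j)+o(1).
\end{equation}
Taking $\lambda=1$ and $\Lambda$ large, we see that $H(R_j)$ is bounded. For general $\lambda$ we then let $j\to\infty$ and afterwards $\Lambda\to\infty$ in \eqref{3-15}. Rescaling by $\sqrt\lambda$, we get
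$$
\limsup_{j\to\infty}\iint_{Q_1}\big(Y_{\sqrt\lambda R_j}+n_{\sqrt\lambda R_j}\big)\le C\sqrt\lambda\,\ln^4\frac e\lambda.
$$
The right side tends to zero with $\lambda$. \eop

\begin{lemma}\label{lem3-4}
There are $\kappa_1,\epsilon_1\in(0,1)$, depending only on $a$, with the following property. Let $(n,c)\in\mathcal S_a$ and $B=B_{2r}(x)$. Let $\zeta\in C_c^\infty(B)$ be a standard cutoff, equal to one on $B_r(x)$, and put $W=\int(n^2e^c+\kappa_1c|q|^4)\zeta^2$. On any time interval on which $r\int_BU\le\epsilon_1$, we have
$$
W'\le Cr^{-2}\int_B(Y+\sigma n^2).
$$
\end{lemma}

\pf Put $f=c^{1/2}|q|^2$, $Z=\int c(|q|^2|\nabla q|^2+|q|^6)\zeta^2$ and $S=r^{-2}\int_B(Y+\sigma n^2)$. Testing \eqref{2-2} with $\zeta^2$ gives
$$
\frac14\frac d{dt}\int f^2\zeta^2+\int c|q|^2|\nabla q|^2\zeta^2
\le CS+C\int nc\Big(\big(|q|^4+|q|^2|\nabla q|\big)\zeta^2+|q|^3\zeta|\nabla\zeta|\Big).
$$
By \eqref{2-3} with $i=4$ and Young's inequality,
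\begin{equation}\label{3-16}
\frac d{dt}\int f^2\zeta^2+C^{-1}Z\le C\int cn^3\zeta^2+CS.
\end{equation}
Next we test the identity
$$
(n^2e^c)_t+\nabla\cdot(n^2e^c\nabla c)=n^2e^c\big(|\nabla c|^2-nc\big)+2\sigma ne^c\Delta n
$$
with $\zeta^2$. After integration by parts, the last term contributes at most $C\sigma\int n^2(|\nabla c|^2\zeta^2+|\nabla\zeta|^2)$. Therefore
\begin{align}
\frac d{dt}\int n^2e^c\zeta^2+\int cn^3\zeta^2
&\le C\int n^2c^2|q|^2\zeta^2+C\int n^2c|q|\zeta|\nabla\zeta|+CS\nonumber\\
\label{3-17}
&\le\frac12\int cn^3\zeta^2+C\int c^4|q|^6\zeta^2+CS.
\end{align}
Finally $c^4|q|^6\le a|\nabla c|^2f^2$, so the inequalities of H\"older and Sobolev give
$$
\int c^4|q|^6\zeta^2\le C\|\nabla c\|_{L^3(B)}^2\|\nabla(f\zeta)\|_{L^2}^2\le C\epsilon_1^{1/2}(Z+S).
$$
Add $\kappa_1$ times \eqref{3-16} to \eqref{3-17}, and choose first $\kappa_1$ and then $\epsilon_1$ small. \eop

\begin{lemma}\label{lem3-5}
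There is $\epsilon=\epsilon(a)>0$ with the following property. If $(n,c)\in\mathcal S_a$ and, for some $t_0\in[-\frac12,-\frac14]$,
$$
\iint_{Q_1}(Y+n)+\int_{B_1}U(t_0)\le\epsilon,
$$
then $\int_{B_{1/16}}|\nabla c(t)|^4\le C$ for all $t\in[-\frac14,0]$.
\end{lemma}

\pf By the maximal inequality in the variable $|x|$, there is $s\in(\frac12,\frac34)$ such that, for all $\rho>0$, the integral of $Y$ over $Q_1\cap\{||x|-s|<\rho\}$ is at most $C\epsilon\rho$. For $x\in B_s$ put $r_x=(s-|x|)/8$. Then
\begin{equation}\label{3-18}
\int_{-1}^0\int_{B_\rho(x)}Y\le C\epsilon\rho\qquad\text{for }r_x\le\rho\le\tfrac14.
\end{equation}
Define
$$
X(t)=\sup_{x\in B_s}r_x\int_{B_{r_x}(x)}U(t).
$$
This function is continuous, since $U\in C([-1,0];L^1(B_1))$, and $X(t_0)\le\epsilon$. Each $B_{2r_x}(x)$ is covered by a bounded number of balls $B_{r_y}(y)$ with $r_y$ comparable to $r_x$. Hence $r_x\int_{B_{2r_x}(x)}U\le C_0X$, with an absolute constant $C_0$.

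We show that $X\le C\epsilon$ on any interval $[t_0,t_1]$ on which $X\le\epsilon_1/C_0$. For small $\epsilon$, continuity then gives $X\le C\epsilon$ on $[t_0,0]$, and the choice $x=0$ proves the lemma. Fix $x$, write $r=r_x$, and let $B$ and $W$ be as in Lemma \ref{lem3-4}. It suffices to prove that $rW\le C\epsilon$ on $[t_0,t_1]$.

If $\sigma=0$, this follows at once by integrating the inequality of Lemma \ref{lem3-4} and using \eqref{3-18}.

Let $\sigma=1$. For $t\in[-\frac12,0]$ put $\lambda(\rho)=\rho^{-3}\iint_{Q_\rho(x,t)}n$. We apply Poincar\'e's inequality in space, and control the time variation of a weighted spatial mean by $n_t=\nabla\cdot(\nabla n-n\nabla c)$. This gives
$$
\iint_{Q_\rho(x,t)}\big|n-(n)_{Q_\rho(x,t)}\big|\le C\rho\iint_{Q_\rho(x,t)}\big(|\nabla n|+n|\nabla c|\big)\le C\rho\iint_{Q_\rho(x,t)}\sqrt{nY}.
$$
So by \eqref{3-18}, for $r\le\rho\le\frac14$,
$$
\lambda(\rho/2)\le\tfrac14\lambda(\rho)+C\sqrt{\epsilon\lambda(\rho)}\le\tfrac12\lambda(\rho)+C\epsilon.
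$$
As $\lambda(\frac14)\le C\epsilon$, iteration yields $\lambda(2r)\le C\epsilon$. On $[t_0,t_1]$ we have $\|n\|_{L^2(B)}\le r^{-1/2}$. Thus, by Sobolev's inequality for $\sqrt n$,
$$
\int_Bn^2\le r^{-1/2}\|n\|_{L^2(B)}\le C\|n\|_{L^3(B)}\le C\int_B(Y+r^{-2}n).
$$
It follows that the integral of $r^{-1}\int_B(Y+n^2)$ over any subinterval of $[t_0,t_1]$ of length at most $r^2$ is bounded by $C\epsilon$. Since $W\le C\int_B(Y+n^2)$, Lemma \ref{lem3-4} gives
$$
(rW)'+r^{-2}(rW)\le Cr^{-1}\int_B(Y+n^2),
$$
and therefore $rW\le C\epsilon$. \eop

{\it\bfseries Proof of Proposition \ref{prop3-1}.} We may assume that $(n,c)\in\mathcal S_a$ with $a=\sup c$. By Lemma \ref{lem3-3}, there are $R_j\to\infty$ with $\iint_{Q_1}(Y_{R_j}+n_{R_j})\to0$. By Lemma \ref{lem3-1}, we can choose $t_j\in[-\frac12,-\frac14]$ such that $c_{R_j}(t_j)\ge a/2$ in $B_1$ and $\int_{B_1}Y_{R_j}(t_j)\to0$. Then $\int_{B_1}U_{R_j}(t_j)\to0$, so Lemma \ref{lem3-5} applies for large $j$. Scaling back, we get
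$$
\int_{B_{R_j/16}}|\nabla c(t)|^4\le\frac C{R_j}\qquad\text{for }-R_j^2/4\le t\le0.
$$
Letting $j\to\infty$ gives $\nabla c\equiv0$. \eop

\section{Global Solvability and Uniform Bounds for the Regularized Problem}

Replacing $c$ by $\chi c$, we assume from now on that $\chi=1$. We study
\begin{align}
\label{4-1}\left\{
\begin{aligned}
&n_t+u\cdot\nabla n=\nabla\cdot(D(n)\nabla n)-\nabla\cdot(n\nabla c),\\
&c_t+u\cdot\nabla c=\Delta c-nc,\\
&u_t+\nabla\pi=\Delta u+n\nabla\varphi,\quad{\rm div}\,u=0,\\
&\partial_\nu n=\partial_\nu c=0,\ u=0\ \text{ on }\partial\Omega,\qquad(n,c,u)|_{t=0}=(n_0,c_0,u_0).
\end{aligned}\right.
\end{align}
The data satisfy (H), $n_0\in W^{1,\infty}(\Omega)$ and $\varphi\in W^{2,\infty}(\Omega)$. We fix $K\ge1$ with
$$
\|n_0\|_{L^\infty}+\|c_0\|_{W^{1,\infty}}+\|u_0\|_{W^{2,4}}+\|\nabla\varphi\|_{L^\infty}\le K.
$$
We also fix a function $\Psi_0$ with $\Psi_0(s)/s\to0$ as $s\to\infty$. The diffusivity $D\in C^3([0,\infty))$ is positive and satisfies one of the conditions
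$$
{\rm(D0)}\quad D'\le0\ \text{ and }\ \Psi(s):=\int_0^sD\le\Psi_0(s),\qquad\qquad{\rm(D1)}\quad D\equiv1.
$$
In this section, constants depend only on $\Omega$, $K$ and $\Psi_0$ unless stated otherwise. Let $A$ be the Stokes operator and $\beta=\frac{19}{20}$.

Local solvability is standard; see \cite{TW,W1,W4}. The construction uses only that $D$ is smooth and positive on bounded intervals.

\begin{lemma}\label{lem4-1}
There are $T_{\max}\in(0,\infty]$ and a classical solution of \eqref{4-1} such that $n,c\ge0$,
$$
n,c,u\in C(\overline\Omega\times[0,T_{\max}))\cap C^{2,1}(\overline\Omega\times(0,T_{\max})),\qquad c\in L^\infty_{loc}([0,T_{\max});W^{1,\infty}).
$$
If $T_{\max}<\infty$, then $\|n\|_{L^\infty}+\|c\|_{W^{1,\infty}}+\|A^\beta u\|_{L^2}$ is unbounded on $(0,T_{\max})$.
\end{lemma}

The mass of $n$ is conserved, and $c\le K$. If $c_0\equiv0$, then $c\equiv0$ and $\min n_0\le n\le\max n_0$ by the maximum principle. When estimating $n$ we may therefore assume that $c>0$ for $t>0$.

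\begin{lemma}\label{lem4-2}
Let $M\ge1$ and $n\le M$ in $\Omega\times[0,t]$. Then on $[0,t]$,
$$
\|u\|_{L^\infty}\le CM^{2/5},\qquad\|\nabla c\|_{L^\infty}\le CM^{1/2},\qquad\|A^\beta u\|_{L^4}+\|u\|_{W^{1,\infty}}\le CM.
$$
\end{lemma}

\pf The Stokes semigroup on solenoidal $L^p$ fields is analytic and decays exponentially. So $\|A^\beta u\|_{L^p}\le C(1+\sup_{[0,t]}\|n\|_{L^p})$ for $p\in\{\frac53,4\}$. The domain of $A^\beta$ embeds into $L^\infty$ for $p=\frac53$, and into $W^{1,\infty}$ for $p=4$ \cite{G}. As $\|n\|_{L^{5/3}}\le CM^{2/5}$ by mass conservation, the bounds for $u$ follow.

For $\Lambda>0$, write $c_t=(\Delta-\Lambda)c+(\Lambda-n)c-u\cdot\nabla c$. The gradient estimates for the Neumann heat semigroup show that $S=\sup_{[0,t]}\|\nabla c\|_{L^\infty}$ satisfies
$$
S\le C+C\Lambda^{-1/2}\big(\Lambda+M+M^{2/5}S\big).
$$
Take $\Lambda$ to be a large multiple of $M$. \eop

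The Liouville theorem improves the bound for $\nabla c$ by an arbitrarily small factor.

\begin{lemma}\label{lem4-3}
For all $\delta,t_*>0$ there is $M_*=M_*(\delta,t_*,\Omega,K,\Psi_0)$ with the following property. If $M\ge M_*$, $t_*\le t<T_{\max}$ and $n\le M$ in $\Omega\times[0,t]$, then
$$
|\nabla c(x,t)|^2\le\delta M\,c(x,t)\qquad\text{for all }x\in\overline\Omega.
$$
\end{lemma}

\pf Otherwise there are admissible data and diffusivities, numbers $M_j\to\infty$, and points $(x_j,t_j)$ with $t_j\ge t_*$, at which the inequality fails for the corresponding solutions $(n_j,c_j,u_j)$. We may assume that $x_j\to x_\infty$, and that all diffusivities satisfy (D$\sigma$) for one $\sigma\in\{0,1\}$.

If $x_\infty\in\Omega$, we use Cartesian coordinates $y$ centred at $x_\infty$. If $x_\infty\in\partial\Omega$, we use coordinates centred there in which $y_3$ is the distance to $\partial\Omega$, and in which the Euclidean metric $g$ satisfies $g_{3i}=\delta_{3i}$ and $g(0)=I$. In that case we extend $g$, $n_j$, $c_j$, $u_j^1$, $u_j^2$ evenly in $y_3$, and $u_j^3$ oddly. The extended metric is Lipschitz. With $\varrho=\sqrt{\det g}$, the boundary conditions imply that
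\begin{align*}
\varrho\,\partial_tn_j&=\partial_i\big[\varrho\big(g^{il}\partial_l\Psi_j(n_j)-n_jg^{il}\partial_lc_j-n_ju_j^i\big)\big],\\
\partial_tc_j&=\varrho^{-1}\partial_i(\varrho g^{il}\partial_lc_j)-u_j^i\partial_ic_j-n_jc_j
\end{align*}
hold weakly in a fixed ball around $y=0$. Here $\Psi_j$ is the primitive of the $j$-th diffusivity, and $c_j$ is locally in $W^{2,1}_\infty$.

Let $y_j\to0$ be the coordinates of $x_j$, and put
$$
(\tilde n_j,\tilde c_j)(y,s)=(M_j^{-1}n_j,\,c_j)\big(y_j+M_j^{-1/2}y,\ t_j+M_j^{-1}s\big).
$$
These functions are uniformly bounded, and their domains exhaust $\R^3\times(-\infty,0]$. The rescaled metrics tend to $I$ in $W^{1,\infty}_{loc}$. The rescaled velocities $M_j^{-1/2}u_j$ are $O(M_j^{-1/10})$ by Lemma \ref{lem4-2}. The rescaled diffusion term $M_j^{-1}\Psi_j(M_j\tilde n_j)$ equals $\tilde n_j$ under (D1), and is at most $\Psi_0(M_j)/M_j\to0$ under (D0).

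By the $W^{2,1}_p$ estimates, along a subsequence $\tilde c_j$ and $\nabla\tilde c_j$ converge locally uniformly in $\R^3\times(-\infty,0]$, and $\tilde n_j$ converges weakly-$*$. The limit is a bounded nonnegative distributional solution of \eqref{3-1}. By Proposition \ref{prop3-1}, $\nabla\tilde c_j(0,0)\to0$. Lemma \ref{lem2-1} applies to $\tilde c_j$ for large $j$ and gives
$$
\frac{|\nabla\tilde c_j(0,0)|^2}{\tilde c_j(0,0)}\le C|\nabla\tilde c_j(0,0)|^{2-1/\gamma}\to0,
$$
because $\gamma>\frac12$. This contradicts the choice of $(x_j,t_j)$. \eop

Under (D0), the second-order part of the system can be diagonalized wherever $D(n)\ne1$.

\begin{lemma}\label{lem4-4}
Assume {\rm(D0)}. Let $F=f(n)+c$ attain its maximum over $\overline\Omega$ at a point $x$, at a time $t>0$. Suppose that $n(x,t)>0$, and that $f'(s)=(1-D(s))/s\ne0$ for $s$ near $n(x,t)$. Then at $(x,t)$,
\begin{equation}\label{4-2}
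F_t\le\frac{|\nabla c|^2}{1-D(n)}-nc.
\end{equation}
\end{lemma}

\pf At this point $\nabla F=0$ and $\Delta F\le0$. This holds also if $x\in\partial\Omega$, since $\partial_\nu F=0$. Using $f'\nabla n=-\nabla c$ and $1-nf'=D$, we find
\begin{align*}
F_t&=D(f'\Delta n+\Delta c)+f'D'|\nabla n|^2+|\nabla c|^2-nc\\
&\le(f'D'-Df'')|\nabla n|^2+|\nabla c|^2-nc.
\end{align*}
Here $f'D'-Df''=D'/n+D(1-D)/n^2$ and $|\nabla n|^2=n^2|\nabla c|^2/(1-D)^2$. As $D'\le0$, \eqref{4-2} follows. \eop

\begin{lemma}\label{lem4-5}
Assume {\rm(D0)} or {\rm(D1)}. Then $T_{\max}=\infty$ and
$$
\sup_{t>0}\big(\|n\|_{L^\infty}+\|c\|_{W^{1,\infty}}+\|u\|_{W^{1,\infty}}\big)\le C(\Omega,K,\Psi_0).
$$
\end{lemma}

\pf By Lemmas \ref{lem4-1} and \ref{lem4-2}, it suffices to bound $n$ on $[0,T_{\max})$.

\medskip
{\it Case {\rm(D0)}.} Choose $s_0\ge K$ with $\Psi_0(s_0)\le s_0/2$. Then $D\le\frac12$ on $[s_0,\infty)$. Put
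$$
f(s)=\int_{s_0}^{\max\{s,s_0\}}\frac{1-D(\xi)}\xi\,d\xi,\qquad F=f(n)+c.
$$
We have $F\le K$ at $t=0$, and $\frac1{2s}\le f'(s)\le\frac1s$ for $s>s_0$. Whenever $\max F>K$, Lemma \ref{lem4-4} gives $F_t\le2|\nabla c|^2-nc$ at the maximum points.

As long as $F\le K+1$, we have $n\le s_0e^{2K+2}$, so $|\nabla c|\le C$ by Lemma \ref{lem4-2}, and hence $\max F\le K+Ct$. Thus $F$ cannot reach $K+1$ before a time $t_*=t_*(\Omega,K,\Psi_0)>0$.

Suppose that $F$ first reaches a level $\Lambda\ge K+1$ at $(x,t)$, and put $M=e^{2K}n(x,t)$. Then $t\ge t_*$ and $f(n(x,t))\ge\Lambda-K$. It follows that $M\ge e^\Lambda$, and that $n\le M$ in $\Omega\times[0,t]$. Let $\delta=e^{-2K}/4$. If $e^\Lambda\ge M_*(\delta,t_*)$, Lemma \ref{lem4-3} gives at $(x,t)$
$$
0\le F_t\le2\delta Mc-nc=-\tfrac12nc<0,
$$
which is impossible. So $F$, and with it $n$, is bounded as claimed.

\medskip
{\it Case {\rm(D1)}.} Duhamel's formula gives
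$$
\|n(t)\|_{L^\infty}\le K+C\sqrt t\,\sup_{[0,t]}\|n(u+\nabla c)\|_{L^\infty}.
$$
By Lemma \ref{lem4-2}, $n$ cannot reach $2K$ before a time $2t_*>0$ depending only on $\Omega$ and $K$.

Let $L\ge1$ and $\delta>0$, to be chosen. Suppose that $\|n\|_{L^\infty}$ first reaches a level $M\ge2K$ at time $t_0$. Put $T=M^{-5/8}$, and assume that $M$ is so large that
$$
M\ge M_*(\delta,t_*),\qquad T\le t_*,\qquad L\le M^{1/40}.
$$
Let $h$ be as in Lemma \ref{lem2-3}, with $\tilde u(s)=u(t_0-s)$ and $\Lambda=CM^{2/5}$. Then $\Lambda^4T\le CM^{39/40}\le CM/L$. Below, $n$ and $c$ are evaluated at time $t_0-s$. Testing the equations for $n$, $c$ and $c^{3/2}$ with $h$, we obtain
\begin{align}
\label{4-3}
&\int_\Omega n(t_0)h(0)=\int_\Omega n(t_0-T)h(T)+\int_0^T\!\!\int_\Omega n\nabla c\cdot\nabla h,\\
\label{4-4}
&\int_0^T\!\!\int_\Omega h\big(nc+c^{-1/2}|\nabla c|^2\big)\le C.
\end{align}
By mass conservation, the first term on the right of \eqref{4-3} is at most $CT^{-3/2}=CM^{15/16}$. By Lemmas \ref{lem4-3} and \ref{lem2-3},
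$$
\int_0^{L/M}\!\!\int_\Omega n|\nabla c||\nabla h|\le CM\sqrt{\delta M}\int_0^{L/M}s^{-1/2}ds\le CM\sqrt{\delta L}.
$$
On $\Omega\times(L/M,T)$, H\"older's inequality, \eqref{4-4} and Lemma \ref{lem2-3} give
\begin{align*}
\iint n|\nabla c||\nabla h|
&\le\Big(\iint hn^4c\Big)^{\frac14}\Big(\iint h\frac{|\nabla c|^2}{c^{1/2}}\Big)^{\frac12}\Big(\iint\frac{|\nabla h|^4}{h^3}\Big)^{\frac14}
\le CM^{\frac34}\Big(\frac ML\Big)^{\frac14}.
\end{align*}
Taking the supremum over $h(0)$ in \eqref{4-3}, we conclude that
$$
1\le C\big(M^{-1/16}+\sqrt{\delta L}+L^{-1/4}\big).
$$
We fix $L$ large and then $\delta$ small, and obtain an upper bound for $M$. \eop

{\it\bfseries Proof of Theorem \ref{thm-1}.} Choose smooth $n_{\varepsilon0}\ge0$ and $\varphi_\varepsilon$ such that $n_{\varepsilon0}\to n_0$ and $\nabla\varphi_\varepsilon\to\nabla\varphi$ almost everywhere, with $L^\infty$ norms controlled by those of the limits. For $\varepsilon\in(0,1)$ let $D_\varepsilon(s)=m(s+\varepsilon)^{m-1}$. This satisfies (D1) if $m=1$, and (D0) with $\Psi_0(s)=s^m$ if $m<1$. By Lemma \ref{lem4-5}, the corresponding solutions of \eqref{4-1} are global and bounded uniformly in $\varepsilon$.

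Testing the first equation with $(n_\varepsilon+\varepsilon)^m$ gives
$$
\frac1{m+1}\frac d{dt}\int_\Omega(n_\varepsilon+\varepsilon)^{m+1}+\frac12\int_\Omega|\nabla(n_\varepsilon+\varepsilon)^m|^2
\le\frac12\int_\Omega n_\varepsilon^2|\nabla c_\varepsilon|^2\le C.
$$
So $\nabla(n_\varepsilon+\varepsilon)^m$ is bounded in $L^2(\Omega\times(t,t+1))$, uniformly in $t$ and $\varepsilon$. The same holds for $\nabla n_\varepsilon$, since $m\le1$ and $n_\varepsilon\le C$. By the equations, $\partial_tn_\varepsilon$ and $\partial_tc_\varepsilon$ are bounded in $L^2(0,T;H^1(\Omega)^*)$ for each $T$.

By the Aubin--Lions lemma, along a subsequence $n_\varepsilon\to n$ and $c_\varepsilon\to c$ almost everywhere and in $L^2(\Omega\times(0,T))$ for each $T$. Moreover $\nabla(n_\varepsilon+\varepsilon)^m\rightharpoonup\nabla n^m$ and $\nabla c_\varepsilon\rightharpoonup\nabla c$ in the same spaces. The Stokes problem is linear and its forces converge in $L^2$, so $u_\varepsilon$ converges in $W_2^{2,1}$ to the strong solution with force $n\nabla\varphi$. We may thus pass to the limit in the weak formulation, and \eqref{1-2} follows by lower semicontinuity. \eop

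{\it\bfseries Proof of Theorem \ref{thm-2}.} For $m=1$, apply Lemma \ref{lem4-5} with $D\equiv1$.

Let $m<1$. Choose $0<s_1\le\min n_0$ with $ms_1^{m-1}\ge2$. Take a smooth, positive, nonincreasing $D$ with $D(s)\le ms^{m-1}$ for all $s>0$, and with equality for $s\ge\frac12e^{-K}s_1$. Lemma \ref{lem4-5}, with $\Psi_0(s)=s^m$, gives a global bounded classical solution of \eqref{4-1}, and $n>0$ by the strong maximum principle. It solves \eqref{1-1} as soon as $n\ge e^{-K}s_1$.

This lower bound is clear if $c_0\equiv0$. Otherwise put
$$
f(s)=\int_{\min\{s,s_1\}}^{s_1}\frac{D(\xi)-1}\xi\,d\xi\ \ge\ \ln\frac{s_1}s,\qquad F=f(n)+c.
$$
Initially $F\le K$. At a point where $F$ first reached a level above $K$, we would have $F_t\ge0$, $n<s_1$ and $D(n)\ge2$. But then \eqref{4-2} gives $F_t<0$. Hence $F\le K$, and so $n\ge e^{-K}s_1$.

In both cases the bound for $\nabla n^m$ follows as in the proof of Theorem \ref{thm-1}. \eop

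{\it\bfseries Proof of Theorem \ref{thm-3}.} Since $D(s)\to0$, condition (D0) holds with $\Psi_0(s)=\int_0^sD$. The theorem is therefore contained in Lemma \ref{lem4-5}. \eop

\end{document}
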